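# Universal holonomic control of chirally protected states of one-dimensional anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without on-site interaction, the anyon-Hubbard chain has a zero-energy subspace protected by chiral symmetry, and adiabatic cycles of the statistical angles act on it as unitary gates. We prove that every gate can be reached up to an overall phase, for every particle number and chain length with a protected degeneracy. Site-dependent angles suffice for almost every fixed set of hopping amplitudes. For two particles they suffice for all nonzero amplitudes, including uniform ones. A single global angle suffices if the hopping amplitudes are varied as well. In all three cases the loops may stay in an arbitrarily small region of parameter space. An exact three-site result shows that the gates depend continuously on the hopping amplitudes, although the degeneracy does not.

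---

Braiding non-Abelian anyons in two dimensions acts on a degenerate space of states, and the computational power of an anyon model is set by the group of gates that braids generate [1]. A line leaves no room for braids, but there the statistics itself can be tuned. In the anyon-Hubbard model [2], the statistical angle $\theta$ enters as a density-dependent Peierls phase. Experiments with two atoms in an optical lattice have realized the model at arbitrary $\theta$ [3] and prepared its ground states adiabatically [4].

Theel *et al.* [5] turned this tunability into a gate. They observed that the open chain without on-site interaction has a chiral symmetry, which pins $d_0$ states to zero energy by the argument of Sutherland and Lieb [6]. A sweep of $\theta$ from $0$ to $2\pi$ acts on these states with a holonomy $G$ [7]. They obtained $G$ exactly for two sites, where $d_0=1$, and numerically for longer chains. For two particles on six sites, they also found numerically that cycles of site-dependent angles [8] do not commute. Bonkhoff *et al.* [9] have since solved for the two-particle zero-energy states at uniform angle and hopping. To our knowledge, it has remained open which gates the cycles generate.

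Degeneracy and non-commutativity do not settle this question. Holonomic computation requires all gates [10], and the curvature test for this property [11] is usually carried out for one system size at a time. For bosons it can fail badly: there are linear optical chains whose degeneracy grows with the particle number while all holonomies commute [12].

In this article, we prove that the holonomies of the anyon-Hubbard chain contain the whole group $SU(d_0)$, for arbitrary particle number and length. The proof starts from weakly coupled dimers, where the curvature transfers pairs of particles between neighboring dimers with an amplitude that we obtain in closed form. These transfers generate all gates, and analyticity extends the conclusion away from the dimerized limit. Complete proofs are given in the Supplemental Material.

***Chiral symmetry and holonomy groups.—*** Let a Hamiltonian $H$ depend analytically on real controls and anticommute with a fixed unitary involution $S$. Then $H$ consists of a block $D$, which maps the larger (majority) eigenspace of $S$ to the smaller (minority) one, and of $D^\dagger$. Its kernel has dimension at least $d_0$, the difference of the two dimensions.

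We call a parameter point *regular* if the kernel has dimension exactly $d_0$. Equivalently, $\Gamma=DD^\dagger$ is invertible. At such points the zero-energy projector vanishes on the minority space, and on the majority space it is

$$P=1-D^\dagger\Gamma^{-1}D .\tag{1}$$

Adiabatic evolution through regular points is the parallel transport $P\,d\psi=0$, with no dynamical phase. Its curvature is

$$F_{ab}=P\left(\partial_aH\,R^2\,\partial_bH-\partial_bH\,R^2\,\partial_aH\right)P,\tag{2}$$

where $R$ inverts $H$ on its range and vanishes on its kernel.

We call a connected open set $\mathcal U$ of regular control values *universal* if, at each base point, every element of $SU(d_0)$ is exactly the holonomy of some loop that is contractible in $\mathcal U$.

***Model.—*** We consider $N$ particles on $L$ sites in the bosonic representation of Ref. [5],

$$H=\sum_{j=1}^{L-1}J_j\left(b_{j+1}^\dagger e^{-i\theta_jn_j}b_j+\mathrm{h.c.}\right).\tag{3}$$

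The hopping amplitudes $J_j$ are real and absorb the conventional minus sign. The chiral operator is $S=\exp(i\pi\sum_jjn_j)$. If $N$ is odd and $L$ is even, then $d_0=0$. Otherwise [5]

$$d_0=\binom{M+K-1}{M},\qquad M=\lfloor N/2\rfloor,\quad K=\lceil L/2\rceil .\tag{4}$$

From now on, $N\ge2$, $L\ge3$, and $N$ is even or $L$ is odd. These are exactly the cases with $d_0\ge2$.

***Universal manipulation of the zero-energy subspace.—*** Our main result covers two choices of controls.

**Theorem.**

**(a) Local angles.** Let $\theta_1,\dots,\theta_{L-1}$ be the controls. There is a nonzero polynomial $z(J)$, depending on $N$ and $L$, such that the following holds for every fixed $J$ with $z(J)\neq0$. The bosonic point $\theta=0$ is regular, regular angles are dense, and every connected open set of regular angles is universal.

**(b) Global angle.** Set all $\theta_j=\theta$, and let $\theta,J_1,\dots,J_{L-1}$ be the controls. Regular points are dense, and every connected open set of regular points is universal.

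**(c) Two particles.** Let $N=2$, fix any $J$ with all $J_j\ne0$, and let the local angles be the controls. All angles are regular, and every connected open set of angles is universal.

Any zero-energy state can therefore be carried into any other by an adiabatic loop. No winding of an angle is needed, and in (a) and (c) the angles may stay arbitrarily close to the bosonic point. Since $SU(d_0)$ has a dense subgroup with two generators [13], two fixed loops already form a universal gate set. By contrast, a single angle at fixed hopping gives only the powers of $G$.

For uniform hopping, part (c) covers two particles on chains of every length. For larger $N$, part (a) applies after almost any static modulation of the hoppings, however weak. Part (b) applies to loops based at the uniform chain itself, wherever that chain is regular.

***Pair transfer in the dimerized chain.—*** The mechanism is visible when the chain is cut into $K$ cells. The cells are dimers, together with one single site if $L$ is odd. A dimer has exactly one zero mode for each even particle number and none for odd numbers. The zero-energy states $|m_1,\dots,m_K\rangle$ therefore distribute $M$ pairs over the cells, in agreement with Eq. (4).

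Couple two dimers with internal hoppings $g\ll g'$ by a weak bond $J_j$. At $\theta=0$ and to leading order, we find

$$\langle m'+1,m-1|F_{\theta_{j+1}\theta_j}|m',m\rangle=-\frac34\Big(\frac{J_j}{g'}\Big)^2m\,(m'+1)(m+2m').\tag{5}$$

This amplitude is nonzero whenever there is a pair to move.

In addition, the angle inside a dimer that holds $m$ pairs produces a Berry phase at the rate

$$q_m=\frac{m(3m-1)}4 .\tag{6}$$

The differences $q_{m+1}-q_m=(3m+1)/2$ are all distinct. They single out individual transfers, as anharmonic level spacings do in ordinary quantum control [14]. One isolated transfer, combined with the transfers across all bonds, generates $SU(d_0)$.

***Dependence on the hopping amplitudes.—*** Reference [5] reports that the connection is flat under local changes of the hoppings, so that these leave $G$ unaltered. Part (b) shows that this does not hold for Eq. (3) once the angle is varied too. The smallest degenerate case gives a direct check. For $N=2$, $L=3$, a global angle, and $r=J_2/J_1$, we obtain

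$$\det G=-\exp\left[\frac{3\pi i}{\sqrt{(r^2+r^{-2}+3)^2-1}}\right].\tag{7}$$

The spectrum of $G$ thus varies with $r$. For uniform hopping, $\det G=-e^{i\pi\sqrt6/4}$, so $G$ has infinite order. Chiral symmetry protects the degeneracy and removes dynamical phases, but the gate depends on the geometry of the loop.

***Conclusions.—*** Tuning one-dimensional statistics gives complete control over the chirally protected subspace, up to an unobservable overall phase. This holds for every system size, including fixed filling, where $d_0$ grows exponentially with $L$.

The theorem is an existence statement and does not bound the length or duration of the loops. It also leaves two special cases open. We have not decided whether exactly uniform hopping is exceptional in (a) for $N\ge3$, nor whether the two half-chain angles of Ref. [5] suffice on their own.

---

# Supplemental Material

Section A gives two criteria for universality, and Sec. B expands the connection about decoupled dimers. Sections C, D, and E prove parts (a), (b), and (c) of the theorem. Section F derives Eq. (7). Throughout, $Q_j=n_j(n_j-1)/2$, so that $e^{i\theta Q_j}b_je^{-i\theta Q_j}=e^{-i\theta n_j}b_j$.

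## A. Criteria for universality

The holonomies of contractible loops in $\mathcal U$ form a connected Lie group with Lie algebra $\mathfrak h\subset\mathfrak u(d_0)$. Different base points give conjugate groups. Hence $\mathcal U$ is universal exactly when $\mathfrak{su}(d_0)\subset\mathfrak h$ at one base point. For this it is enough that the traceless parts of the elements of $\mathfrak h$ span $\mathfrak{su}(d_0)$, because then $[\mathfrak h,\mathfrak h]=\mathfrak{su}(d_0)$.

We use two classical results.

* **(H1)** [15] The algebra $\mathfrak h$ is spanned by the curvatures at all points of $\mathcal U$, parallel transported to the base point along paths in $\mathcal U$.
* **(H2)** [16] For a real-analytic connection, $\mathfrak h$ is spanned by the $F_{ab}$ and their iterated covariant derivatives at the base point alone. Here $\nabla_aO=P(\partial_aO)P$.

By (H2), the algebra $\mathfrak h$ at a given point does not depend on the size of $\mathcal U$.

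**Lemma 1.** *For either choice of controls, suppose that $\mathfrak{su}(d_0)\subset\mathfrak h$ at one regular point $(\theta^*,J^*)$. Then there is a polynomial $Z$ in $J_j,\cos\theta_j,\sin\theta_j$ with $Z(\theta^*,J^*)\neq0$, such that every point with $Z\ne0$ is regular and has $\mathfrak{su}(d_0)\subset\mathfrak h$.*

*Proof.* By Eq. (1), the matrix elements of $F_{ab}=P[\partial_aP,\partial_bP]P$ and of its covariant derivatives are such polynomials divided by powers of $\det\Gamma$. By (H2), we can choose $d_0^2-1$ of these operators whose traceless parts are independent at $(\theta^*,J^*)$. Multiply the Gram determinant of the traceless parts by a power of $\det\Gamma$ that clears its denominator, and once more by $\det\Gamma$. The result is $Z$. ∎

If $Z$ does not vanish identically as a function of the controls, it is nonzero on a dense set. Every connected open set of regular controls then contains a point with $Z\neq0$ and is universal.

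For the second criterion, label an orthonormal basis by $\mathbf m=(m_1,\dots,m_K)$ with $m_k\geq0$ and $\sum_km_k=M$. Put $\mathbf e=(M,0,\dots,0)$ and $\mathbf e'=(M-1,1,0,\dots,0)$. A *transfer operator* $T_k$ moves one pair from cell $k$ to cell $k+1$. Its amplitude must be nonzero on every basis state with $m_k\ge1$, and it annihilates the other basis states.

**Lemma 2.** *Let $\mathfrak g\subset\mathfrak u(d_0)$ be a Lie algebra. If its complexification $\mathfrak g_{\mathbb C}$ contains $|\mathbf e'\rangle\langle\mathbf e|$ and transfer operators $T_1,\dots,T_{K-1}$, then $\mathfrak{su}(d_0)\subset\mathfrak g$.*

*Proof.* Since $\langle\mathbf e|T_k=0$, we have $[T_k,|\mathbf m\rangle\langle\mathbf e|]=T_k|\mathbf m\rangle\langle\mathbf e|$. Every $\mathbf m\ne\mathbf e$ is reached from $\mathbf e'$ by moving pairs to the right. Hence all $|\mathbf m\rangle\langle\mathbf e|$ with $\mathbf m\neq\mathbf e$ lie in $\mathfrak g_{\mathbb C}$, and so do their adjoints. The commutators $[|\mathbf m\rangle\langle\mathbf e|,|\mathbf e\rangle\langle\mathbf m'|]$ supply the remaining traceless matrices. ∎

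We will also use the following elementary fact. If $V$ is Hermitian and $[V,\mathfrak g_{\mathbb C}]\subset\mathfrak g_{\mathbb C}$, then the components of any element of $\mathfrak g_{\mathbb C}$ in the eigenspaces of $[V,\cdot\,]$ lie separately in $\mathfrak g_{\mathbb C}$.

## B. Expansion about decoupled dimers

For a dimer with sites $1,2$, let $c_\pm=(b_1\pm b_2)/\sqrt2$. Its hopping operator and zero modes are

$$h=b_1^\dagger b_2+b_2^\dagger b_1=c_+^\dagger c_+-c_-^\dagger c_-,\qquad |m\rangle=\frac{(c_+^\dagger c_-^\dagger)^m}{m!}|\mathrm{vac}\rangle .$$

Substituting $b_{1,2}=(c_+\pm c_-)/\sqrt2$ gives, for $s=1,2$,

$$\begin{gathered}
\langle m|n_s|m\rangle=m,\qquad \langle m|Q_s|m\rangle=q_m,\\
\langle m-1|b_1^2|m\rangle=-\langle m-1|b_2^2|m\rangle=m,\\
\langle m-1|n_sb_s^2|m\rangle=\tfrac32(m-1)\langle m-1|b_s^2|m\rangle .
\end{gathered}\tag{S1}$$

Cut the chain into $K$ cells. For odd $L$, one cell is a single site (a monomer) at an end of the chain. For the monomer, $|m\rangle$ denotes the number state with $\nu=2m+(N\bmod2)$ particles.

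Let $g_k$ be the hopping inside cell $k$, with $g_k=0$ for the monomer. We take the dimer hoppings *nonresonant*: $\sum_kg_k\epsilon_k\ne0$ for all integers $|\epsilon_k|\le N$ that are not all zero, where the sum runs over dimers. The kernel of $H_0=\sum_kg_kh_k$ is then spanned by the $d_0$ product states $|\mathbf m\rangle$. Let $P_0$ be its projector and $R_0$ the reduced inverse of $H_0$.

Let $\mathcal S$ be the set of left sites of the dimers. A monomer at the right end occurs only in Sec. D. In that case we add it to $\mathcal S$ and set $\theta_L=\theta$. With $U=\exp(i\sum_{j\in\mathcal S}\theta_jQ_j)$ and intercell hoppings $t\tau_k$, we have

$$U^\dagger HU=H_0+tW,\qquad W=\sum_k\tau_kW_k,\qquad
W_k=b_{j+1}^\dagger e^{-i(\theta_jn_j+\theta_{j+1}n_{j+1})}b_j+\mathrm{h.c.}\tag{S2}$$

Here $j$ is the last site of cell $k$, so $j\notin\mathcal S$ and $j+1\in\mathcal S$.

A zero mode of Eq. (S2) obeys $(1+tR_0W)\psi=P_0\psi$. For small $t$, uniformly in the angles, the kernel therefore has dimension at most $d_0$. It is thus regular and equals the range of $\Phi=(1+tR_0W)^{-1}P_0$. The orthonormal frame $\Psi=\Phi(\Phi^\dagger\Phi)^{-1/2}$ is analytic in all parameters, and

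$$\Psi=\left[1-tR_0W+t^2\left(R_0WR_0W-\tfrac12P_0WR_0^2W\right)\right]P_0+O(t^3).\tag{S3}$$

The operator $W_k$ changes the parity of the particle numbers in cells $k$ and $k+1$, whereas $R_0$ and $Q_j$ preserve these numbers. Between two factors $P_0$, terms of first order in $W$ therefore vanish. Terms of second order use the same bond twice. They either are diagonal in $\mathbf m$ or move one pair across that bond.

In the frame $U\Psi$, the connection $\mathcal A_j=(U\Psi)^\dagger\partial_{\theta_j}(U\Psi)$ is

$$\mathcal A_j=i\Lambda_j+t^2A_j+O(t^3),\qquad
A_j=\tfrac12P_0\left(WR_0^2\,\partial_jW-\partial_jW\,R_0^2W\right)P_0+iX_j .\tag{S4}$$

For $j\notin\mathcal S$, both $\Lambda_j$ and $X_j$ vanish. For $j\in\mathcal S$, the matrix $\Lambda_j=P_0Q_jP_0$ is constant and diagonal, and $X_j$ is the $t^2$ coefficient of $\Psi^\dagger Q_j\Psi$:

$$X_j=P_0\left(WR_0Q_jR_0W+Q_jR_0WR_0W+WR_0WR_0Q_j\right)P_0-\tfrac12\left\{\Lambda_j,P_0WR_0^2WP_0\right\}.\tag{S5}$$

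The curvature is $F_{ab}=\partial_a\mathcal A_b-\partial_b\mathcal A_a+[\mathcal A_a,\mathcal A_b]$.

## C. Locally varying angles

We prove part (a). For odd $L$, put the monomer at the left end. Set all $\tau_k=1$. For bond $k$ with sites $j,j+1$, write $\beta=\theta_j$ and $\alpha=\theta_{j+1}$. Equation (S4) gives $F_{\alpha\beta}=t^2f_k+O(t^3)$, with

$$f_k=\partial_\alpha A_\beta+i[\Lambda_\alpha,A_\beta]-\partial_\beta A_\alpha .\tag{S6}$$

Every term contains a $\beta$ derivative, so only $W_k$ contributes.

### 1. The transfer amplitude

Cell $k+1$ is a dimer. Call its sites $1,2$, let $r$ be the reduced inverse of its operator $h$, and scale $g_{k+1}$ to $1$.

Each resolvent in Eq. (S6) acts on one of two kinds of states. Either this dimer holds an odd number of particles, or it is the only excited cell, as in $R_0Q_1P_0$. In both cases $R_0\to r$ as $g_k\to0$. The matrix elements of $f_k$ are therefore continuous at $g_k=0$, and we evaluate them there.

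The part of $W_k$ that moves a particle to the left is $\ell w$, where $\ell=b_j^\dagger e^{i\beta n_j}$ and $w=e^{i\alpha n_1}b_1$. We have

$$\ell^2=b_j^{\dagger2}e^{i\beta(2n_j+1)},\qquad \ell\,\partial_\beta\ell-(\partial_\beta\ell)\,\ell=-i\ell^2 .$$

Write $\langle\cdot\rangle=\langle m-1|\cdot|m\rangle$ for the dimer. The parts of $A_\beta$ and $A_\alpha$ that move a pair to the left are $-\frac i2\ell^2\rho$ and $\ell^2\xi$, where

$$\begin{aligned}
\rho&=\langle wr^2w\rangle,\qquad \xi=\tfrac12\langle wr^2\,\partial_\alpha w-\partial_\alpha w\,r^2w\rangle+i\chi,\\
\chi&=\langle wrQ_1rw+Q_1rwrw+wrwrQ_1\rangle-\tfrac12(q_m+q_{m-1})\rho .
\end{aligned}$$

Now set $\alpha=0$, so that $w=b_1$ and $\partial_\alpha w=in_1b_1$. From $[h,b_1]=-b_2$ and $[h,b_2]=-b_1$ we obtain

$$\begin{aligned}
rb_1|m\rangle&=-b_2|m\rangle,& r^2b_1|m\rangle&=b_1|m\rangle,\\
\langle m-1|b_1r&=\langle m-1|b_2,&\langle m-1|b_1r^2&=\langle m-1|b_1 .
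\end{aligned}$$

With Eq. (S1), this gives

$$\rho=m,\qquad \partial_\alpha\rho=i\langle(2n_1+1)b_1^2\rangle=im(3m-2),\qquad \xi=\tfrac i2m+i\chi .$$

To evaluate $\chi$, let $\pi$ project on the zero modes of the dimer. The relation $[h,b_2^2]=-2b_1b_2$ implies

$$rb_1rb_1|m\rangle=\tfrac12(1-\pi)b_2^2|m\rangle,\qquad \langle m-1|b_1rb_1r=\tfrac12\langle m-1|b_2^2(1-\pi).$$

Since $Q_1$ commutes with $b_2$, the three terms in the bracket of $\chi$ are

$$-\langle Q_1b_2^2\rangle,\qquad \tfrac12\langle Q_1b_2^2\rangle-\tfrac12q_{m-1}\langle b_2^2\rangle,\qquad \tfrac12\langle Q_1b_2^2\rangle-\tfrac12q_m\langle b_2^2\rangle .$$

Hence $\chi=-\frac12(q_m+q_{m-1})(\langle b_2^2\rangle+\rho)=0$.

Inserting these results and $q_m-q_{m-1}=(3m-2)/2$ into Eq. (S6), the leftward part of $f_k$ at $\alpha=\beta=0$ is

$$b_j^{\dagger2}\left\{-\tfrac i2\left[\partial_\alpha\rho-i(q_m-q_{m-1})\rho\right]-i(2n_j+1)\xi\right\}=\frac m4\,b_j^{\dagger2}\,(3m+4n_j).\tag{S7}$$

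If cell $k$ is a dimer, Eq. (S1) turns this into Eq. (5). If it is the monomer, the amplitude is $\frac m4\sqrt{(\nu+1)(\nu+2)}\,(3m+4\nu)$. Both are nonzero for $m\ge1$.

Only finitely many amplitudes occur. We can therefore fix nonresonant hoppings with all ratios $g_k/g_{k+1}$ so small that none of the amplitudes vanishes. Because $f_k$ is anti-Hermitian, its rightward part at $\theta=0$ is then a transfer operator $T_k$.

### 2. Generating all gates

Take any curvature component at any angles, transport it to $\theta=0$ along a straight line, divide by $t^2$, and let $t\to0$. Let $\mathfrak g$ be the Lie algebra generated by these limits. In the following, $f_k$ is evaluated at $\theta=0$.

Suppose that cell $k$ is a dimer, and vary only the angle $\phi$ on its left site. This angle does not occur in $W_k$. At $t=0$, transport along it is $e^{-i\phi V}$ with $V=q_{m_k}$. Hence

$$e^{i\phi V}f_ke^{-i\phi V}\in\mathfrak g\qquad\text{for all real }\phi .\tag{S8}$$

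Suppose instead that cell $k$ is the monomer, and vary $\phi=\theta_1$. Transport at $t=0$ is now trivial. However, $W_k$ is conjugated by $e^{i\phi Q}$, where $Q$ acts on the monomer and commutes with $H_0$ and with $Q_{j+1}$. Thus Eq. (S8) holds again, with $V=\nu(\nu-1)/2$.

In both cases $V$ is a function of $m_k$ with positive, pairwise distinct increments, namely $(3m_k+1)/2$ or $2\nu+1$. Each Fourier component of Eq. (S8) lies in $\mathfrak g_{\mathbb C}$. The components of negative frequency add up to $T_k$. For $k=1$, the component that takes $m_1=M$ to $M-1$ is a nonzero multiple of $|\mathbf e'\rangle\langle\mathbf e|$. Lemma 2 gives $\mathfrak{su}(d_0)\subset\mathfrak g$.

We can thus choose $d_0^2-1$ nested commutators of the generators of $\mathfrak g$ whose traceless parts are independent. For small $t\neq0$, form the same commutators of the rescaled, transported curvatures. They lie in $\mathfrak h$ by (H1), and their traceless parts remain independent by continuity. Hence $\mathfrak{su}(d_0)\subset\mathfrak h$ at $\theta=0$ for this fixed $J$. Lemma 1 proves part (a), with $z(J)=Z(0,J)$. ∎

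## D. Global angle and variable hopping

We prove part (b). The base point is $\theta=0$, $t=0$, with nonresonant $g_k$. Switch on a single bond, $W=W_k$.

Equation (S3) gives $\mathcal A_t=\Psi^\dagger\partial_t\Psi=O(t^2)$. Therefore $F_{\theta t}=-2tA_\theta+O(t^2)$, where $A_\theta=\sum_jA_j$. Transport along $t$ tends to the identity as $t\to0$, and transport along the $g_k$ is trivial at $t=0$. Since $\mathfrak h$ is a closed subspace, (H1) shows that $A_\theta|_{\theta=0}\in\mathfrak h$ for all hoppings $g_k$ near the chosen ones.

### 1. The connection at the bosonic point

Label the sites of the two cells $(1,2)$ and $(3,4)$, and their hoppings $g$ and $g'$. If a cell is the monomer, its hopping is zero and site $1$ or $4$ is absent. At $\theta=0$,

$$W=b_3^\dagger b_2+b_2^\dagger b_3,\qquad \partial_\theta W=-i(n_2+n_3-1)(b_3^\dagger b_2-b_2^\dagger b_3).$$

We use a Schrieffer-Wolff generator [17]. Put $u=g/(g^2-g'^2)$ and $v=g'/(g^2-g'^2)$, and define

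$$Y=u(b_3^\dagger b_1-\mathrm{h.c.})+v(b_4^\dagger b_2-\mathrm{h.c.}),\qquad Y'=(u^2+v^2)W+2uv\,(b_4^\dagger b_1+\mathrm{h.c.}).$$

Direct commutation gives

$$[H_0,Y]=-W,\qquad [H_0,Y']=-Y,\qquad [W,Y]=uh_k-vh_{k+1}.$$

The first two relations imply $R_0WP_0=-YP_0$ and $R_0^2WP_0=Y'P_0$. The third implies $[W,Y]P_0=0$. Combined with $2WY=[W,Y]-[H_0,Y^2]$, it yields $R_0WR_0WP_0=\frac12(1-P_0)Y^2P_0$.

Equation (S3) thus becomes $\Psi=e^{tY}P_0+O(t^3)$, and Eq. (S4) becomes

$$A_\theta=\tfrac12P_0[Y',\partial_\theta W]P_0+\tfrac i2P_0\big[[Q_1+Q_3,Y],Y\big]P_0 .$$

The two commutators are

$$\begin{aligned}
\tfrac12[Y',\partial_\theta W]&=-2i(u^2+v^2)(Q_2-Q_3),\\
\tfrac12\big[[Q_1+Q_3,Y],Y\big]&=u^2\left(b_1^{\dagger2}b_3^2+b_3^{\dagger2}b_1^2+4n_1n_3-2Q_1-2Q_3\right).
\end{aligned}$$

Consequently $-iA_\theta=u^2O_k-2v^2V_k$, where

$$O_k=P_0\left(b_1^{\dagger2}b_3^2+b_3^{\dagger2}b_1^2+4n_1n_3\right)P_0-4q_{m_k},\qquad V_k=P_0(Q_2-Q_3)P_0 .\tag{S9}$$

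For two dimers the ratio $v/u=g'/g$ can be varied, so $O_k$ and $V_k=q_{m_k}-q_{m_{k+1}}$ both lie in $\mathfrak h_{\mathbb C}$. A monomer on the right has $v=0$ and gives $O_k$. A monomer on the left has $u=0$ and gives $V_k$. By Eq. (S1), the rightward part of $O_k$ is a transfer operator $T_k$.

### 2. Chains with $L\ge4$

For odd $L$, put the monomer at the right end. On a bond between two dimers, a rightward transfer changes $V_k$ by

$$-\tfrac12\left[3(m_k+m_{k+1})-1\right]<0 .$$

On the bond to the monomer, it changes $V_{k-1}$ by $(3m_k-2)/2>0$. These diagonal operators therefore separate the rightward, leftward, and diagonal parts of each $O_k$. In particular, all $T_k$ lie in $\mathfrak h_{\mathbb C}$.

The first bond joins two dimers, and $V_1$ also isolates the part of $T_1$ with $m_1+m_2=M$. On these states, the diagonal part of $O_1$ equals $4m_1(M-m_1)-m_1(3m_1-1)$. This quadratic has pairwise distinct increments, so it isolates $|\mathbf e'\rangle\langle\mathbf e|$. Lemma 2 gives $\mathfrak{su}(d_0)\subset\mathfrak h$.

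### 3. The chain with $L=3$

At $\theta=0$, the single-particle energies are $0$ and $\pm(J_1^2+J_2^2)^{1/2}$. All points with $J\neq0$ are therefore regular. The kernel is spanned by real states with $m$ particles in each nonzero mode and $\nu=N-2m$ particles in the zero mode.

These states are parallel under changes of $J$. Indeed, a $J$ derivative acts as a one-body operator and cannot connect different $m$, while its diagonal elements vanish because the states are real and normalized.

Transport from $J_1=0$ to $J_2=0$ thus identifies the bases for the two positions of the monomer, up to signs. Hence $\mathfrak h_{\mathbb C}$ contains both $O_1$ and the diagonal operator $\nu(\nu-1)/2-q_m$. The increment of the latter from $m-1$ to $m$ is $5m/2-2N$. These numbers are negative and distinct for $1\le m\le M$, so they isolate every matrix element of $T_1$. Lemma 2 applies again.

In all cases $\mathfrak{su}(d_0)\subset\mathfrak h$ at the base point, and Lemma 1 proves part (b). ∎

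## E. Two particles with arbitrary hopping

We prove part (c). Label number states by the particle positions $(x,y)$ with $x\le y$. The majority states have $x+y$ even.

For $y<L$, the zero-energy equation centered at $(x,y)$ contains the amplitude at $(x,y+1)$ with a nonzero coefficient. Every other amplitude in that equation has a smaller separation, or the same separation and smaller $x$. Induction on the separation, and then on $x$, has two consequences.

1. A zero mode on the minority sublattice vanishes. Thus $D^\dagger$ is injective, and all angles are regular.
2. A zero mode with $\psi(j,j)=0$ for all $j<L$ vanishes off the diagonal. By the equation at $(L-1,L)$, it also vanishes at $(L,L)$. Thus the vectors $p_j=P|j,j\rangle$ with $j<L$ span the kernel.

Moreover $p_1\ne0$, because $\psi(j+1,j+1)=-e^{-i\theta_j}\psi(j,j)$ defines a zero mode supported on the diagonal. This is the site-dependent form of the doublon state of Ref. [9].

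Write $e_j=(j,j+1)$. Then $\partial_jH\,P=-i\sqrt2J_je^{-i\theta_j}|e_j\rangle\langle p_j|$, and $R^2=\Gamma^{-1}$ on the minority space. For $2\le k<L$, Eq. (2) gives

$$F_{1k}=c_k|p_1\rangle\langle p_k|-\mathrm{h.c.},\qquad c_k=2J_1J_ke^{i(\theta_1-\theta_k)}\langle e_1|\Gamma^{-1}|e_k\rangle .\tag{S10}$$

We claim that no $c_k$ vanishes identically. For $2\le j<L$, the angle $\theta_j$ enters $\Gamma$ only through the entry

$$\langle e_{j-1}|\Gamma|e_j\rangle=2J_{j-1}J_je^{i\theta_j}+\text{const}$$

and its complex conjugate. The cofactor that gives $\langle e_1|\Gamma^{-1}|e_k\rangle$ is the determinant of $\Gamma$ with row $e_k$ and column $e_1$ removed. Expand it in a Fourier series in $\theta_2,\dots,\theta_k$.

A term proportional to $e^{i(\theta_2+\dots+\theta_k)}$ must use all the entries $(e_1,e_2),\dots,(e_{k-1},e_k)$. Its coefficient is therefore $\pm\prod_{j=2}^k2J_{j-1}J_j$ times the principal minor of $\Gamma$ on the states other than $e_1,\dots,e_k$. That minor is positive, since $\Gamma$ is positive definite. This proves the claim, so all $c_k$ are nonzero on a dense set of angles. Take a base point in this set.

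The Hamiltonian depends on $\theta_1$ only through conjugation by $e^{i\theta_1Q_1}$. The same is then true of any iterated covariant derivative $O$ of the curvature. It follows that

$$\nabla_1O=i[V,O],\qquad V=PQ_1P=|p_1\rangle\langle p_1| .$$

By (H2), $[V,\mathfrak h_{\mathbb C}]\subset\mathfrak h_{\mathbb C}$.

Let $p_k^\perp$ be the component of $p_k$ orthogonal to $p_1$. The component of $F_{1k}$ with positive eigenvalue under $[V,\cdot\,]$ is $c_k|p_1\rangle\langle p_k^\perp|$, which therefore lies in $\mathfrak h_{\mathbb C}$. The $p_k^\perp$ span the complement of $p_1$ in the kernel. As in Lemma 2, these operators and their adjoints generate all traceless matrices. Hence $\mathfrak{su}(d_0)\subset\mathfrak h$ on a dense set of angles, which proves part (c). ∎

## F. Exact determinant for $N=2$ and $L=3$

Put $\zeta=e^{-i\theta}$. With columns $(1,1),(2,2),(1,3),(3,3)$ and rows $(1,2),(2,3)$,

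$$D=\begin{pmatrix}\sqrt2J_1\zeta&\sqrt2J_1&J_2&0\\0&\sqrt2J_2\zeta&J_1&\sqrt2J_2\end{pmatrix}.$$

Its $2\times2$ minors form the vector

$$\omega=\left(2J_1J_2\zeta^2,\ \sqrt2J_1^2\zeta,\ 2J_1J_2\zeta,\ \sqrt2(J_1^2-J_2^2\zeta),\ 2J_1J_2,\ \sqrt2J_2^2\right).$$

From this we find

$$\|\omega\|^2=4J_1^2J_2^2\left(r^2+r^{-2}+3-\cos\theta\right),\qquad
\operatorname{Im}\langle\bar\omega|\partial_\theta\bar\omega\rangle=\tfrac12\|\omega\|^2+6J_1^2J_2^2 ,$$

with $r=J_2/J_1$.

The conjugate vector $\bar\omega$ spans the top exterior power of $(\ker D)^\perp$. The holonomies of $\ker D$ and $(\ker D)^\perp$ have inverse determinants, because their joint transport is generated by the traceless operator $[\partial_\theta P,P]$. Therefore

$$\det G=\exp\left[i\int_0^{2\pi}\left(\frac12+\frac{3/2}{r^2+r^{-2}+3-\cos\theta}\right)d\theta\right].$$

The integral $\int_0^{2\pi}d\theta/(a-\cos\theta)=2\pi/\sqrt{a^2-1}$, valid for $a>1$, gives Eq. (7).
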